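\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\vep}{\varepsilon}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Pvar}{P^{\ba}_{\mathrm{var}}}

\begin{document}

\title[The weighted variational principle by ball growing]{The variational principle for weighted topological pressure by ball growing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tsukamoto, for one factor map, and Alibabaei, for a chain of factor maps, defined weighted topological pressure through nested covering problems and proved a variational principle for it. Their proofs pass through zero-dimensional principal extensions. We give a short proof of the full theorem that stays in the given spaces and quotes only textbook facts about entropy. The main tool is a ball-growing lemma, adapted from graph algorithms, which supplies the separation needed in Misiurewicz's argument. Each of the two inequalities then follows from one induction along the chain.
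\end{abstract}

\maketitle

\section{Introduction}

\subsection{Dynamical systems and pressure}

The variational principle for topological pressure has a well-known short proof, due to Misiurewicz \cite{Misiurewicz}. A weighted version was proved by Tsukamoto \cite{Tsukamoto} for two dynamical systems and by Alibabaei \cite{Alibabaei} for any finite number of them, in both cases with the help of a deep structure theorem. This paper gives a proof of Alibabaei's theorem that is as elementary as Misiurewicz's.

By a \textbf{dynamical system} $(X,T)$ we mean a continuous self-map $T$ of a non-empty compact metrizable space $X$. A \textbf{factor map} is a continuous surjection that intertwines two such maps. We write $\M^T(X)$ for the set of invariant Borel probability measures, and $h_\mu(T)$ for the entropy of $\mu\in\M^T(X)$. The classical principle \cite[Theorem 9.10]{Walters} identifies the pressure of a continuous function $f$ with the supremum of $h_\mu(T)+\int f\,d\mu$ over $\M^T(X)$.

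\subsection{Background}

The weighted theory concerns a chain of factor maps
\begin{equation}\label{eq:chain}
(X_1,T_1)\xrightarrow{\ \pi_1\ }(X_2,T_2)\xrightarrow{\ \pi_2\ }\cdots\xrightarrow{\ \pi_{r-1}\ }(X_r,T_r).
\end{equation}
A measure $\mu\in\M^{T_1}(X_1)$ has an image $\mu_i$ on each $X_i$, and the role of entropy is played by a combination $\sum_i w_ih_{\mu_i}(T_i)$. Such combinations govern the Hausdorff dimension of self-affine carpets and sponges \cite{Bedford,McMullen,KenyonPeres}. Barral and Feng \cite{BarralFeng} developed the corresponding thermodynamic formalism for subshifts. For general systems, Feng and Huang \cite{FengHuang} defined a weighted pressure in the manner of Hausdorff dimension and proved its variational principle.

\subsection{The approach of Tsukamoto and Alibabaei}

The definition in \cite{Tsukamoto,Alibabaei} uses covers at a single time scale $N$. We describe it here for $f\equiv0$, and give the general case in section \ref{sec:definition}. Fix $\ba=(a_1,\dots,a_{r-1})\in[0,1]^{r-1}$, and consider finite open covers whose members have diameter less than $\vep$ in the $N$-th Bowen metric. For $\Omega\subset X_1$, let $\#_1(\Omega)$ be the least size of such a cover of $\Omega$. For $\Omega\subset X_{i+1}$, let $\#_{i+1}(\Omega)$ be the least value of $\sum_j\#_i(\pi_i^{-1}U_j)^{a_i}$ over such covers $\{U_j\}$ of $\Omega$. Put
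\begin{equation}\label{eq:weights}
w_1=a_1\cdots a_{r-1},\qquad w_i=(1-a_{i-1})\,a_i\cdots a_{r-1}\quad(2\le i\le r),
\end{equation}
where an empty product is $1$. The entropy case of the main theorem reads as follows.

\begin{theorem}[Tsukamoto for $r=2$, Alibabaei in general]
For every chain \eqref{eq:chain},
\[
\lim_{\vep\to0}\lim_{N\to\infty}\frac1N\log\#_r(X_r)=\sup_{\mu\in\M^{T_1}(X_1)}\sum_{i=1}^rw_ih_{\mu_i}(T_i).
\]
\end{theorem}

When all $a_i$ are positive, it follows that the left-hand side is the weighted entropy of Feng and Huang. This is how \cite{Alibabaei} computes the dimension of sponges and of certain sofic sets.

The difficult part is to construct measures of large weighted entropy. Misiurewicz's argument needs separated points, while the definition provides overlapping sets. In the classical case one simply replaces the sets by points. Here a set $U\subset X_2$ carries the weight $\#_1(\pi_1^{-1}U)^{a_1}$, and this weight may drop sharply when $U$ is shrunk.

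The proofs in \cite{Tsukamoto,Alibabaei} avoid the problem by lifting the chain to zero-dimensional systems, where clopen partitions cover and separate at once. This requires the existence of zero-dimensional principal extensions \cite{DH}, the fact that principal extensions preserve entropy, and a tower of fiber products. Principal extensions are also used in the versions for amenable groups by Yin and Xiao \cite{YinXiao} and for relative pressure by Yin \cite{Yin}.

We instead shrink each set only at a radius where doing so costs little. The weights lie between $e^{-CN}$ and $e^{CN}$. Among $K+1$ concentric balls there are therefore two consecutive ones between which the weight grows by a factor of at most $e^{2CN/K}$. We put the larger ball in the cover and place the measure over the smaller one. The gap between the two is of order $\vep/K$, \emph{independently of $N$}, and this is the separation that Misiurewicz's argument needs. The loss in the exponential growth rate is $O(1/K)$.

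The rest of the proof is also shortened. We build the weighted entropy by the same recursion as the pressure, so that one inequality for mixtures of measures (Lemma \ref{lem:mixture}) replaces the computations with nested sums in both halves of \cite{Alibabaei}. The second half no longer needs nested compact approximations or a passage to powers of the maps.

Several ideas are borrowed. Ball growing is a standard way to decompose graphs, going back to Awerbuch \cite{Awerbuch}; see also Linial and Saks \cite{LinialSaks}. Choosing Gibbs weights level by level comes from \cite{Tsukamoto,Alibabaei}, and Lemma \ref{lem:Misiurewicz} is Misiurewicz's. In section \ref{sec:lower} we compare covers with partitions by counting visits near boundaries, a device familiar from Katok's entropy formula \cite{Katok}; Cai \cite{Cai} uses a similar count for the Feng--Huang pressure. Our contribution is to apply ball growing to the weighted covering numbers and to arrange the argument as two short inductions.

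\section{Weighted topological pressure}\label{sec:definition}

Fix a chain \eqref{eq:chain}, a vector $\ba\in[0,1]^{r-1}$, a continuous function $f:X_1\to\mathbb{R}$, and a compatible metric $d^{(i)}$ on each $X_i$. For $N\ge1$, write
\[
S_Nf=\sum_{n=0}^{N-1}f\circ T_1^n,\qquad d^{(i)}_N(x,y)=\max_{0\le n<N}d^{(i)}(T_i^nx,T_i^ny).
\]
An \textbf{$(N,\vep)$-cover} of a non-empty set $\Omega\subset X_i$ is a finite cover of $\Omega$ by non-empty open subsets of $X_i$ whose $d^{(i)}_N$-diameters are less than $\vep$. Following \cite{Alibabaei}, set
\begin{align*}
P^{\ba}_1(\Omega,f,N,\vep)&=\inf\sum_j\exp\Big(\sup_{U_j}S_Nf\Big)&&(\Omega\subset X_1),\\
P^{\ba}_{i+1}(\Omega,f,N,\vep)&=\inf\sum_jP^{\ba}_i(\pi_i^{-1}U_j,f,N,\vep)^{a_i}&&(\Omega\subset X_{i+1}),
\end{align*}
where each infimum runs over the $(N,\vep)$-covers $\{U_j\}$ of $\Omega$. Allowing empty members would not lower these infima. The \textbf{weighted topological pressure} is
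\[
P^{\ba}(f)=\lim_{\vep\to0}P^{\ba}(f,\vep),\qquad
P^{\ba}(f,\vep)=\lim_{N\to\infty}\frac1N\log P^{\ba}_r(X_r,f,N,\vep).
\]
The limit in $\vep$ is monotone. The limit in $N$ exists by Fekete's lemma. Indeed, intersecting an $(N,\vep)$-cover with the preimage under $T_i^N$ of an $(M,\vep)$-cover shows, by induction on $i$, that
\[
P^{\ba}_i(\Omega\cap T_i^{-N}\Omega',f,N+M,\vep)\le P^{\ba}_i(\Omega,f,N,\vep)\,P^{\ba}_i(\Omega',f,M,\vep)
\]
whenever the intersection is non-empty.

Let $q_i=\pi_{i-1}\circ\dots\circ\pi_1:X_1\to X_i$, with $q_1$ the identity, and write $\mu_i=(q_i)_*\mu$. With the weights \eqref{eq:weights} and the convention $0\cdot\infty=0$, put
\[
\Pvar(f)=\sup_{\mu\in\M^{T_1}(X_1)}\left(\sum_{i=1}^rw_ih_{\mu_i}(T_i)+w_1\int f\,d\mu\right).
\]

\begin{theorem}[{\cite[Theorem 2.1]{Alibabaei}}]\label{thm:main}
For every chain \eqref{eq:chain}, every $\ba\in[0,1]^{r-1}$ and every continuous $f:X_1\to\mathbb{R}$,
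\[
P^{\ba}(f)=\Pvar(f).
\]
\end{theorem}

The maps need not be invertible, and both sides may be infinite. The two inequalities are proved in sections \ref{sec:upper} and \ref{sec:lower}.

\section{Preparation}

\subsection{The recursion in logarithmic form}

It is convenient to add a level $0$ to the chain. Let $X_0=X_1$, let $\pi_0$ and $q_0$ be the identity, and let $a_0=1$. We suppress $N$ and $\vep$ from the notation and write, for non-empty sets,
\begin{gather*}
L_0(\Omega)=\sup_\Omega S_Nf,\qquad L_i(\Omega)=\log P^{\ba}_i(\Omega,f,N,\vep),\\
\varphi_i(U)=a_{i-1}L_{i-1}(\pi_{i-1}^{-1}U)\qquad(1\le i\le r,\ U\subset X_i).
\end{gather*}
The definition of the pressure now has the same form at every level $1\le i\le r$:
\begin{equation}\label{eq:recursion}
L_i(\Omega)=\inf\Big\{\log\sum_je^{\varphi_i(U_j)}\ \Big|\ \{U_j\}\text{ is an $(N,\vep)$-cover of }\Omega\Big\}.
\end{equation}

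We need one crude bound. If $X_i$ has a $(1,\vep)$-cover with $m_i$ members, then it has an $(N,\vep)$-cover with at most $m_i^N$ members. Hence
\[
\sup|L_i|\le\sup|\varphi_i|+N\log m_i,\qquad \sup|\varphi_i|\le\sup|L_{i-1}|.
\]
Starting from $|L_0|\le N\|f\|_\infty$, we obtain
\begin{equation}\label{eq:bound}
|\varphi_i|\le CN\quad(1\le i\le r),\qquad\text{where } C=1+\|f\|_\infty+\log(m_1\cdots m_r).
\end{equation}
The constant $C$ depends on $\vep$ but not on $N$.

\subsection{Measure-theoretic entropy}

All measures below are Borel probability measures, and all partitions are finite and Borel. For a probability vector $p$, let $H(p)=-\sum_jp_j\log p_j$. For a partition $\A$ of a dynamical system $(X,T)$, let $H_\sigma(\A)=H\big((\sigma(A))_{A\in\A}\big)$ and $\A_N=\bigvee_{n=0}^{N-1}T^{-n}\A$. If $\mu$ is invariant, then $h_\mu(T,\A)=\lim_N H_\mu(\A_N)/N$, and $h_\mu(T)$ is the supremum of these numbers over $\A$.

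Besides the elementary properties of Shannon entropy and of weak convergence, we use the following facts from \cite[Lemma 9.9, Lemma 8.5 and Theorem 8.3]{Walters}.

\begin{lemma}\label{lem:standard}
\leavevmode
\begin{enumerate}
\item For finitely many real numbers $c_j$ and a probability vector $p$,
\[
H(p)+\sum_jp_jc_j\le\log\sum_je^{c_j},
\]
with equality when $p_j$ is proportional to $e^{c_j}$.
\item For any measure $\mu$ on a compact metric space, there are partitions of arbitrarily small mesh whose members have $\mu$-null boundaries.
\item If $\mu\in\M^T(X)$, then $h_\mu(T,\A)\to h_\mu(T)\in[0,\infty]$ as the mesh of $\A$ tends to $0$.
\end{enumerate}
\end{lemma}

We also recall Misiurewicz's averaging argument, with its proof.

\begin{lemma}\label{lem:Misiurewicz}
Let $\sigma_N$ be measures on a dynamical system $(X,T)$, and suppose that $\nu_N=\frac1N\sum_{n=0}^{N-1}T^n_*\sigma_N$ converges weakly to $\mu$ along a subsequence. Then $\mu$ is invariant. If the members of a partition $\A$ have $\mu$-null boundaries, then along that subsequence
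\[
\limsup\frac1NH_{\sigma_N}(\A_N)\le h_\mu(T,\A).
\]
\end{lemma}

\begin{proof}
Invariance follows from $T_*\nu_N-\nu_N=(T^N_*\sigma_N-\sigma_N)/N$. Fix $M\ge1$. For each integer $0\le t<M$, the interval $[0,N)$ is covered by $[0,t)$ and the intervals $[n,n+M)$ with $0\le n<N$ and $n\equiv t\pmod M$. By subadditivity of entropy,
\[
H_{\sigma_N}(\A_N)\le M\log|\A|+\sum_{\substack{0\le n<N\\ n\equiv t\ (\mathrm{mod}\ M)}}H_{T^n_*\sigma_N}(\A_M).
\]
Sum over $t$, use the concavity of entropy in the measure, and divide by $MN$. This gives
\[
\frac1NH_{\sigma_N}(\A_N)\le\frac{M\log|\A|}{N}+\frac1MH_{\nu_N}(\A_M).
\]
As $\mu$ is invariant, the members of $\A_M$ also have $\mu$-null boundaries. So the right-hand side tends to $H_\mu(\A_M)/M$ along the subsequence. Now let $M\to\infty$.
\end{proof}

\subsection{Weighted entropy of a mixture}

Fix $N$ and a family of partitions $\A^{(i)}$ of $X_i$, $1\le i\le r$. For a measure $\sigma$ on $X_1$, not necessarily invariant, let $H_i(\sigma)=H_{(q_i)_*\sigma}(\A^{(i)}_N)$. The measure-theoretic counterparts of the $L_i$ are
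\begin{gather*}
F_0(\sigma)=\int S_Nf\,d\sigma,\qquad F_1=F_0+H_1,\\
F_i=a_{i-1}F_{i-1}+(1-a_{i-1})H_i\qquad(2\le i\le r).
\end{gather*}
Directly from this definition,
\begin{gather}
a_{i-1}F_{i-1}\le F_i\le a_{i-1}F_{i-1}+H_i\qquad(1\le i\le r),\label{eq:sandwich}\\
F_r(\sigma)=\sum_{i=1}^rw_iH_i(\sigma)+w_1\int S_Nf\,d\sigma.\label{eq:top}
\end{gather}

We say that $\sigma$ \textbf{lies over} an open set $\Omega\subset X_i$ if $\sigma(q_i^{-1}\Omega)=1$. For $i\ge1$, this is the same as lying over $\pi_{i-1}^{-1}\Omega\subset X_{i-1}$.

We call the family of partitions \textbf{$\delta$-fine} if, for all $1\le k\le i\le r$, the image in $X_i$ of each member of $\A^{(k)}$ has $d^{(i)}$-diameter less than $\delta$. By uniform continuity of the factor maps, every family with small enough meshes is $\delta$-fine.

\begin{lemma}\label{lem:mixture}
Let $1\le i\le r$, and let $\sigma=\sum_jp_j\sigma_j$ be a finite convex combination of measures on $X_1$. Then
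\[
F_i(\sigma)\le H(p)+\sum_jp_jF_i(\sigma_j).
\]
Equality holds if the family of partitions is $\delta$-fine and the $\sigma_j$ lie over open sets $V_j\subset X_i$ whose mutual $d^{(i)}_N$-distances are at least $\delta$.
\end{lemma}

\begin{proof}
The functional $F_i$ is a multiple of the affine functional $F_0$ plus a convex combination of $H_1,\dots,H_i$. So it suffices to prove both statements with $H_k$ in place of $F_i$, for $1\le k\le i$.

Choose an index $J$ with law $p$, and then a point $x$ with law $\sigma_J$. Let $A$ be the member of $\A^{(k)}_N$ containing $q_kx$. In terms of the Shannon entropy of these random variables,
\[
H_k(\sigma)=H(A)\le H(J,A)=H(p)+\sum_jp_jH_k(\sigma_j),
\]
with equality if $A$ determines $J$ almost surely. Under the extra hypotheses it does. Indeed, $q_ix\in V_J$ almost surely, and the image of $A$ in $X_i$ has $d^{(i)}_N$-diameter less than $\delta$, so it meets at most one $V_j$.
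\end{proof}

\subsection{Ball growing}

The next lemma takes the place of zero-dimensional extensions. It involves no dynamics.

\begin{lemma}\label{lem:growing}
Let $(Y,d)$ be a compact metric space, and let $\varphi$ be a real function on its non-empty open subsets with $|\varphi|\le D$. Given $\vep>0$ and an integer $K\ge1$, put $\delta=\vep/(4K+3)$. For every non-empty open $\Omega\subset Y$, there are finitely many pairs of non-empty open sets $V_j\subset U_j\subset\Omega$ such that
\begin{enumerate}
\item the $U_j$ cover $\Omega$ and have diameter less than $\vep$;
\item $d(V_j,V_l)\ge\delta$ whenever $j\ne l$;
\item $\varphi(U_j)\le\varphi(V_j)+2D/K$ for every $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $R_1=\Omega$. If the open set $R_j$ is non-empty, pick $y_j\in R_j$ and consider the non-empty open sets
\[
B_k=\{y\in R_j\mid d(y,y_j)<(2k+1)\delta\}\qquad(0\le k\le K).
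\]
The $K$ differences $\varphi(B_{k+1})-\varphi(B_k)$ add up to at most $2D$, so one of them is at most $2D/K$. For such a $k$, set
\[
V_j=B_k,\qquad U_j=B_{k+1},\qquad R_{j+1}=\{y\in R_j\mid d(y,y_j)>(2k+2)\delta\}.
\]
Then (3) holds, and $U_j$ has diameter at most $(4K+2)\delta<\vep$. The open set $R_{j+1}$ contains all later $V_l$, and its points are at distance at least $\delta$ from $V_j$. This gives (2).

In particular the points $y_j\in V_j$ are $\delta$-separated, so by compactness some $R_j$ is empty and the process stops. Since $R_j=U_j\cup R_{j+1}$ at each step, the $U_j$ cover $\Omega$.
\end{proof}

\section{\texorpdfstring{Proof of $P^{\ba}(f)\le\Pvar(f)$}{Proof of the upper bound}}\label{sec:upper}

Fix $\vep>0$ and an integer $K\ge1$. Let $\delta=\vep/(4K+3)$, and let $C$ be the constant in \eqref{eq:bound}. The measure in the next proposition is chosen before the partitions. This will allow us to adapt the partitions to a limit measure.

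\begin{proposition}\label{prop:upper}
Let $N\ge1$ and $\theta=2CN/K$. For $0\le i\le r$ and every non-empty open $\Omega\subset X_i$, there is a measure $\sigma$ lying over $\Omega$ such that
\[
F_i(\sigma)\ge L_i(\Omega)-(i+1)\theta
\]
for all $\delta$-fine families of partitions.
\end{proposition}

\begin{proof}
For $i=0$, take the Dirac measure at a point of $\Omega$ where $S_Nf$ is within $\theta$ of its supremum over $\Omega$.

Let $i\ge1$, and assume the statement for $i-1$. Apply Lemma \ref{lem:growing} to $\Omega$ in the space $(X_i,d^{(i)}_N)$, with $\varphi=\varphi_i$ and $D=CN$. By \eqref{eq:recursion}, the resulting sets satisfy
\begin{equation}\label{eq:cores}
L_i(\Omega)\le\log\sum_je^{\varphi_i(U_j)}\le\log\sum_je^{\varphi_i(V_j)}+\theta.
\end{equation}
The induction hypothesis for the non-empty open set $\pi_{i-1}^{-1}V_j$ provides a measure $\sigma_j$ lying over $V_j$. By \eqref{eq:sandwich} and $0\le a_{i-1}\le1$, it satisfies
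\[
F_i(\sigma_j)\ge a_{i-1}F_{i-1}(\sigma_j)\ge\varphi_i(V_j)-i\theta
\]
for all $\delta$-fine families.

Let $p$ be the probability vector with $p_j$ proportional to $e^{\varphi_i(V_j)}$, and put $\sigma=\sum_jp_j\sigma_j$. This measure lies over $\Omega$ and does not depend on the partitions. For any $\delta$-fine family, the equality cases of Lemma \ref{lem:mixture} and Lemma \ref{lem:standard}(1) give
\[
F_i(\sigma)=H(p)+\sum_jp_jF_i(\sigma_j)\ge\log\sum_je^{\varphi_i(V_j)}-i\theta.
\]
Together with \eqref{eq:cores}, this completes the induction.
\end{proof}

\begin{proof}[Proof of $P^{\ba}(f)\le\Pvar(f)$]
For each $N$, let $\sigma_N$ be the measure given by Proposition \ref{prop:upper} for $i=r$ and $\Omega=X_r$. Pass to a subsequence along which $\nu_N=\frac1N\sum_{n=0}^{N-1}(T_1^n)_*\sigma_N$ converges weakly to some $\mu\in\M^{T_1}(X_1)$.

By Lemma \ref{lem:standard}(2), there is a $\delta$-fine family in which the members of each $\A^{(i)}$ have $\mu_i$-null boundaries. Since $\delta$ does not depend on $N$, this one family serves for every $N$. By \eqref{eq:top},
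\[
\frac1N\log P^{\ba}_r(X_r,f,N,\vep)\le\sum_{i=1}^rw_i\frac{H_i(\sigma_N)}{N}+w_1\int f\,d\nu_N+\frac{2(r+1)C}{K}.
\]
Apply Lemma \ref{lem:Misiurewicz} on $(X_i,T_i)$ to the measures $(q_i)_*\sigma_N$, whose time averages $(q_i)_*\nu_N$ converge to $\mu_i$. We obtain
\begin{align*}
P^{\ba}(f,\vep)&\le\sum_{i=1}^rw_ih_{\mu_i}(T_i,\A^{(i)})+w_1\int f\,d\mu+\frac{2(r+1)C}{K}\\
&\le\Pvar(f)+\frac{2(r+1)C}{K}.
\end{align*}
The constant $C$ does not depend on $K$. Let $K\to\infty$, and then $\vep\to0$.
\end{proof}

\section{\texorpdfstring{Proof of $\Pvar(f)\le P^{\ba}(f)$}{Proof of the lower bound}}\label{sec:lower}

We now run the same induction with a given measure, splitting it along a cover at each level. Fix $N$, $\vep$ and any family of partitions $\A^{(i)}$. Define bounded non-negative Borel functions on $X_1$ by
\[
g_i(x)=\log\big|\{A\in\A^{(i)}\mid d^{(i)}(q_ix,A)<\vep\}\big|\qquad(1\le i\le r).
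\]

Suppose that an open set $U\subset X_i$ has $d^{(i)}_N$-diameter less than $\vep$, and let $x\in q_i^{-1}U$. If a member $\bigcap_{n<N}T_i^{-n}A_n$ of $\A^{(i)}_N$ meets $U$, then $d^{(i)}(q_iT_1^nx,A_n)<\vep$ for every $n<N$. So at most $\exp S_Ng_i(x)$ members of $\A^{(i)}_N$ meet $U$. As this holds for every $x\in q_i^{-1}U$,
\begin{equation}\label{eq:small}
H_i(\sigma)\le\int S_Ng_i\,d\sigma\qquad\text{whenever $\sigma$ lies over $U$.}
\end{equation}
Write $E_i(\sigma)=\int S_N(g_1+\dots+g_i)\,d\sigma$, with $E_0=0$. These error terms are non-negative and affine in $\sigma$.

\begin{proposition}\label{prop:lower}
If $0\le i\le r$ and $\sigma$ lies over a non-empty open set $\Omega\subset X_i$, then
\[
F_i(\sigma)\le L_i(\Omega)+E_i(\sigma).
\]
\end{proposition}

\begin{proof}
For $i=0$, this says that $\int S_Nf\,d\sigma\le\sup_\Omega S_Nf$.

Let $i\ge1$, assume the statement for $i-1$, and take an $(N,\vep)$-cover $\{U_j\}$ of $\Omega$. Condition $\sigma$ on the disjoint sets $q_i^{-1}\big(U_j\setminus\bigcup_{l<j}U_l\big)$. This writes $\sigma=\sum_jp_j\sigma_j$ with $\sigma_j$ lying over $U_j$; when $p_j=0$, let $\sigma_j$ be any measure lying over $U_j$. By \eqref{eq:sandwich}, the induction hypothesis for $\pi_{i-1}^{-1}U_j$, and \eqref{eq:small},
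\[
F_i(\sigma_j)\le a_{i-1}F_{i-1}(\sigma_j)+H_i(\sigma_j)\le\varphi_i(U_j)+E_i(\sigma_j).
\]
Lemma \ref{lem:mixture} and Lemma \ref{lem:standard}(1) now give
\[
F_i(\sigma)\le H(p)+\sum_jp_j\varphi_i(U_j)+E_i(\sigma)\le\log\sum_je^{\varphi_i(U_j)}+E_i(\sigma).
\]
Take the infimum over the covers and use \eqref{eq:recursion}.
\end{proof}

\begin{proof}[Proof of $\Pvar(f)\le P^{\ba}(f)$]
Let $\mu\in\M^{T_1}(X_1)$, and choose partitions $\A^{(i)}$ whose members have $\mu_i$-null boundaries. Apply Proposition \ref{prop:lower} with $i=r$, $\Omega=X_r$ and $\sigma=\mu$. Divide by $N$ and let $N\to\infty$. By \eqref{eq:top} and the invariance of $\mu$,
\[
\sum_{i=1}^rw_ih_{\mu_i}(T_i,\A^{(i)})+w_1\int f\,d\mu\le P^{\ba}(f,\vep)+\sum_{i=1}^r\int g_i\,d\mu.
\]

For $\mu$-almost every $x$, the point $q_ix$ lies in the closure of only one member of $\A^{(i)}$, and then $g_i(x)=0$ for all small $\vep$. Since $0\le g_i\le\log|\A^{(i)}|$, bounded convergence shows that $\int g_i\,d\mu\to0$ as $\vep\to0$. Hence
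\[
\sum_{i=1}^rw_ih_{\mu_i}(T_i,\A^{(i)})+w_1\int f\,d\mu\le P^{\ba}(f).
\]
By Lemma \ref{lem:standard}(2) and (3), we may let the meshes tend to $0$ and replace each $h_{\mu_i}(T_i,\A^{(i)})$ by $h_{\mu_i}(T_i)$. Taking the supremum over $\mu$ gives the inequality, and completes the proof of Theorem \ref{thm:main}.
\end{proof}

\end{document}
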